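# Breit–Wigner representation for propagators of mixed unstable states across thresholds

Claude

*Autonomous unpublished manuscript*

## Abstract

The propagator matrix of $n$ mixed unstable particles is commonly approximated by $n$ Breit–Wigner propagators weighted with on-shell wave function normalisation factors. This approximation fails near decay thresholds, and its ingredients are singular where poles coalesce. A representation is derived that holds across an arbitrary number $T$ of two-particle thresholds. It consists of $2^Tn$ Breit–Wigner terms, each multiplied by an elementary function of the channel velocities, and it needs no uniformising variable. An explicit bound on the remainder is proved, which does not depend on the separation of the poles or on their distance from the thresholds. In the resonance region the relative error is of second order in the loop expansion parameter, and the bound is optimal at leading order among all approximations built from pole data. The remainder has a convergent perturbative expansion, and it vanishes for self-energies of Flatté type. A matrix form covers coalescing poles and poles located at a threshold. The results are applied to $\mathcal{CP}$-mixed Higgs bosons at the $t\bar t$ threshold.

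## 1 Introduction

Unstable particles that carry the same conserved quantum numbers mix through their self-energies. If their mass differences are comparable to their widths, the resonances overlap and have to be described by a propagator matrix [1, 2]. Examples are the neutral Higgs bosons of extended scalar sectors and nearly degenerate vector bosons.

Fuchs and Weiglein [3] approximated this matrix by
$$
\Delta_{ij}(s)\simeq\sum_{a=1}^{n}\hat Z_{ai}\,\Delta^{\rm BW}_a(s)\,\hat Z_{aj},
\qquad \Delta_a^{\rm BW}(s)=\frac{i}{s-\mathcal M_a^2},
\tag{1}
$$
where $s=p^2$ and the wave function normalisation factors $\hat Z_{ai}$ are evaluated at the complex poles $\mathcal M_a^2$. They treated $n=3$ in detail. Lewandowski [4] obtained the factorised residues for any number of scalars or fermions, leaving aside the non-pole part and non-diagonalisable degeneracies. Eq. (1) has since been used for MSSM Higgs searches [5], for $Z$–$Z'$ mixing [6] and for the di-top and four-top final states [7, 8].

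The approximation has three limitations. Its accuracy has been estimated and tested numerically [3], but not bounded. The $\hat Z$-factors diverge when two poles merge into a double pole. Most importantly, a rational function of $s$ cannot reproduce a threshold, where the Breit–Wigner form fails already for a single particle [9–11].

Pole expansions that respect thresholds are known from scattering theory. They are based on a variable that uniformises the Riemann surface, and they have been worked out for one [12], two [13] and three channels [14]. The last case requires elliptic functions and assumes that poles and right-hand cuts are the only singularities. For four channels the surface already has genus five. For a general number of channels, the dependence of the Jost matrix on the channel momenta has been factorised [15], and the poles on all sheets have been counted in $R$-matrix theory [16]. Expansions that remain regular at degeneracies exist for momentum-independent Hamiltonians [17].

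In the present paper we remove the three limitations together. For $T$ thresholds with channel velocities $\beta_c(s)$ we derive the identity
$$
\Delta_{ij}(s)=\sum_{a=1}^{2^Tn}\hat Z_{ai}\,F_a(s)\,\Delta^{\rm BW}_a(s)\,\hat Z_{aj}+iE_{ij}(s),
\qquad
F_a(s)=\prod_{c=1}^{T}\frac{\beta_c(s)+\beta_{c,a}}{2\beta_{c,a}} .
\tag{2}
$$
The sum includes the poles on all sheets, and $\beta_{c,a}$ is the value of $\beta_c$ at the pole $a$. We bound the remainder $E$ in terms of the size of the self-energy on a contour that surrounds the resonances. To our knowledge, neither an elementary expansion of this kind for arbitrary $T$ nor an error bound that is uniform in the positions of poles and thresholds has been given before. For $T=0$, Eq. (2) turns Eq. (1) into a statement with a proven error.

Several of our tools are known. For $T=1$ the factor $F_a$ amounts to the usual pole expansion in the momentum plane [12], and it has the form of Weierstrass' Cauchy kernel on a two-sheeted surface. The replacement of square roots by $2\times2$ matrices is used for nonlinear eigenvalue problems [18]. Our treatment of degenerate poles employs Keldysh's theorem and the contour moments of Ref. [19].

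After fixing the notation and the assumptions in Section 2, we analyse the pole structure in Section 3. Section 4 contains the derivation of Eq. (2), the uncertainty bound and the extension to degenerate poles. Two applications are worked out analytically in Section 5, and Section 6 gives our conclusions.

## 2 Loop-level mixing in the presence of thresholds

### 2.1 Propagator matrix and $\hat Z$-factors

We consider $n$ real scalar fields with the lowest-order mass matrix $m^2={\rm diag}(m_1^2,\dots,m_n^2)$ and a symmetric renormalised self-energy matrix $\hat\Sigma$. In the conventions of Ref. [3],
$$
\Delta=iG,\qquad G=K^{-1},\qquad K(s)=s-m^2+\hat\Sigma(s).
\tag{3}
$$
The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector and the largest singular value of a matrix. The latter bounds every matrix element.

Let $\mathcal M_a^2$ be a simple zero of $\det K$. Since $(\det K)'={\rm tr}(K'\,{\rm adj}K)\neq0$ at this point, the symmetric matrix ${\rm adj}K$ has rank one there. Hence
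$$
\mathop{\rm Res}_{\mathcal M_a^2}G=z_az_a^T,\qquad K(\mathcal M_a^2)z_a=0,\qquad z_a^TK'(\mathcal M_a^2)z_a=1 .
\tag{4}
$$
The components $\hat Z_{ai}=(z_a)_i$ are the $\hat Z$-factors of Refs. [3, 4].

### 2.2 Threshold structure of the self-energies

Let $\Omega$ be a bounded open set in the $s$-plane that contains all $m_i^2$ and the momenta of interest. Its boundary $\partial\Omega$ consists of finitely many piecewise smooth closed curves. It need not be connected, so that widely separated masses can be enclosed individually. We call a function holomorphic if it is so in a neighbourhood of the closure $\bar\Omega$. We make two assumptions.

**(A1) Square-root thresholds.** There are holomorphic functions $\rho_1,\dots,\rho_T$ with isolated zeros, and holomorphic symmetric matrices $\Sigma_S$, such that
$$
\hat\Sigma(s)=\sum_{S\subseteq\{1,\dots,T\}}\beta_S(s)\,\Sigma_S(s),
\qquad \beta_c=\sqrt{\rho_c},\qquad \beta_S=\prod_{c\in S}\beta_c .
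\tag{5}
$$
We normalise $|\rho_c|\le1$ on $\bar\Omega$ by absorbing constants into the $\Sigma_S$. This does not affect $F_a$.

**(A2) Perturbativity on the boundary.** For all $w\in\partial\Omega$,
$$
q(w):=\frac{\sigma(w)}{d(w)}<1,\qquad
\sigma(w):=\sum_S\|\Sigma_S(w)\|,\qquad d(w):=\min_i|w-m_i^2| .
\tag{6}
$$

The zeros of the $\rho_c$ are the thresholds. They may coincide or be complex. A *sheet* $\eta$ is a choice of signs of the $T$ roots, and Eq. (5) defines the corresponding quantities $\beta_S^\eta$, $K^\eta$ and $G^\eta$. We omit the label in relations that hold on every sheet. Nothing is assumed about the size of $\hat\Sigma$ relative to the mass differences or to the distances between masses and thresholds.

One-loop self-energies have the form (5). In the Feynman gauge they are combinations of scalar integrals $B_0(s;M_1,M_2)$ and constants, with rational coefficients that are singular at most at $s=0$. Put
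$$
s_\pm=(M_1\pm M_2)^2,\qquad \beta^2=(s-s_+)(s-s_-)/s^2 ,
$$
with $M_1M_2>0$ and $\beta>0$ on the upper rim of the cut $s>s_+$. Across this cut $\beta$ changes sign, and $B_0$ has the discontinuity $2\pi i\beta$. The function $B_0-i\pi\beta$ is therefore continuous across the cut. As it is bounded at $s_+$, it is holomorphic outside $(-\infty,s_-]$. Thus (A1) holds if $\bar\Omega$ avoids this half-line for each of the $T$ channels.

Distant thresholds need not be counted in $T$. If $\bar\Omega$ avoids $[s_+,\infty)$ or $(-\infty,s_+]$, the continuation of $B_0$ from the upper half-plane is holomorphic and becomes part of $\Sigma_\emptyset$. So does any higher-order contribution that is holomorphic in $\bar\Omega$, for instance one evaluated at zero momentum. No new loop integrals are needed on the other sheets, since only signs in Eq. (5) change.

## 3 Pole structure on all Riemann sheets

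### 3.1 Thresholds as additional mixing states

We first convert the multi-valued $n\times n$ problem into a single-valued problem of dimension $N=2^Tn$. Matrices of this dimension are written in $n\times n$ blocks labelled by subsets $U,V\subseteq\{1,\dots,T\}$. With $\triangle$ denoting the symmetric difference, we define the holomorphic matrices
$$
\tilde\Sigma_{UV}=\Sigma_{U\triangle V}\prod_{c\in V\setminus U}\rho_c,
\qquad
\tilde K_{UV}=(s-m^2)\,\delta_{UV}+\tilde\Sigma_{UV}.
\tag{7}
$$
Let $b(s)$ be the block row with entries $\beta_U(s)\mathbf 1$. Let $e$ be the block column with $\mathbf 1$ in the position $\emptyset$ and zeros elsewhere, so that $be=\mathbf 1$.

We have $\beta_S\beta_V=\beta_{S\triangle V}\prod_{c\in S\cap V}\rho_c$. For $U=S\triangle V$ the intersection $S\cap V$ equals $V\setminus U$. Hence $\hat\Sigma\beta_V=\sum_U\beta_U\tilde\Sigma_{UV}$, or
$$
K\,b=b\,\tilde K .
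\tag{8}
$$
Multiplication by $\tilde K^{-1}e$ gives
$$
G=b\,\tilde K^{-1}e=\sum_S\beta_S\,G_S,\qquad G_S:=(\tilde K^{-1})_{S\emptyset}.
\tag{9}
$$

Stacking the rows $b^\eta$ of all sheets yields the matrix
$$
\bigotimes_c\begin{pmatrix}1&\beta_c\\1&-\beta_c\end{pmatrix}\otimes\mathbf 1 ,
$$
which is invertible away from the thresholds. By Eq. (8) it transforms $\tilde K$ into the direct sum of the $K^\eta$. Together with $\sum_\eta\beta_U^\eta/\beta_S^\eta=2^T\delta_{US}$, this gives
$$
D:=\det\tilde K=\prod_\eta\det K^\eta,
\qquad
G_S=\frac1{2^T}\sum_\eta\frac{G^\eta}{\beta_S^\eta}.
\tag{10}
$$
The first relation extends to the thresholds by continuity. The zeros of $D$ thus comprise the poles on all sheets, including the shadow poles [20].

### 3.2 Number of poles

In order to avoid factors of $2^T$ in the estimates, we use the norm
$$
\|\tilde A\|_*=\max_V\sum_U\|\tilde A_{UV}\| ,
$$
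which is submultiplicative like the ordinary column-sum norm. Let $\tilde G_0$ be block-diagonal with entries $(s-m^2)^{-1}$. Each $\Sigma_S$ occurs once in each block column of $\tilde\Sigma$, and $|\rho_c|\le1$. Therefore
$$
\|\tilde\Sigma\|_*\le\sigma,\qquad \|\tilde G_0\|_*=\frac1d,\qquad
\|b(s)\tilde Ae\|\le\|\tilde A\|_*\quad(s\in\bar\Omega).
\tag{11}
$$
By (A2) the Dyson series converges uniformly on $\partial\Omega$:
$$
\tilde K^{-1}=\sum_{\ell\ge0}\tilde G_0(-\tilde\Sigma\tilde G_0)^\ell,
\qquad \|\tilde G_0(\tilde\Sigma\tilde G_0)^\ell\|_*\le\frac{q^\ell}{d}.
\tag{12}
$$

The same holds with $\tilde\Sigma$ replaced by $t\tilde\Sigma$ for $0\le t\le1$. The determinant thus never vanishes on $\partial\Omega$, and by the argument principle its number of zeros in $\Omega$ is independent of $t$. At $t=0$ it equals $\prod_i(s-m_i^2)^{2^T}$. We conclude that **$D$ has exactly $N=2^Tn$ zeros in $\Omega$**, counted with multiplicity. In particular, $\tilde K^{-1}$ and the $G_S$ are meromorphic.

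## 4 Breit–Wigner representation of the full propagators

### 4.1 Expansion around the complex poles

Let $\tilde P(s)$ be the sum of the principal parts of $\tilde K^{-1}$ at all its poles in $\Omega$. The residue of $(w-w_0)^{-\ell}/(w-s)$ at $w=w_0$ is $-(s-w_0)^{-\ell}$. For $s\in\Omega$ with $D(s)\ne0$, the residue theorem therefore gives
$$
\tilde K^{-1}(s)=\tilde P(s)+\frac1{2\pi i}\oint_{\partial\Omega}\frac{\tilde K^{-1}(w)}{w-s}\,dw .
\tag{13}
$$
Inserting this into Eq. (9), we obtain
$$
G=P+E,\qquad P(s)=b(s)\tilde P(s)e,\qquad
E(s)=\frac1{2\pi i}\oint_{\partial\Omega}\frac{b(s)\tilde K^{-1}(w)e}{w-s}\,dw .
\tag{14}
$$
The remainder $E$ has no poles in $\Omega$ on any sheet.

We call the pole configuration *regular* if no zero of $D$ lies at a threshold and all zeros of each $\det K^\eta$ are simple. There are then $N$ poles, each specified by a position $\mathcal M_a^2$ and by the values $\beta_{c,a}$ of the roots. Each has $\hat Z$-factors defined by Eq. (4) on its own sheet. According to Eq. (10), the pole $a$ contributes $2^{-T}z_az_a^T/\beta_{S,a}$ to the residue of $G_S$. Hence
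$$
P(s)=\sum_{a=1}^N\frac{z_az_a^T}{s-\mathcal M_a^2}\,\frac1{2^T}\sum_S\frac{\beta_S(s)}{\beta_{S,a}}
=\sum_{a=1}^N\frac{z_az_a^T}{s-\mathcal M_a^2}\prod_{c=1}^T\frac12\left(1+\frac{\beta_c(s)}{\beta_{c,a}}\right).
\tag{15}
$$
Eqs. (14) and (15) establish Eq. (2). The remaining configurations are treated in Section 4.3.

At $s=\mathcal M_a^2$ the factor $F_a$ equals one on the sheet of the pole and zero on all other sheets. Each term is therefore singular only where the full propagator is.

### 4.2 Uncertainty bound

We now insert the series (12) into $E$ and integrate term by term:
$$
E=\sum_{\ell\ge1}E^{(\ell)},\qquad
E^{(\ell)}(s)=\frac1{2\pi i}\oint_{\partial\Omega}\frac{dw}{w-s}\;b(s)\big[\tilde G_0(-\tilde\Sigma\tilde G_0)^\ell\big](w)\,e .
\tag{16}
$$
The term $\ell=0$ is absent by Eq. (13) for $\tilde\Sigma=0$, because $\tilde G_0$ equals the sum of its principal parts in $\Omega$. Eqs. (11) and (12) then give, for every $L\ge0$,
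$$
\boxed{\;\Big\|G(s)-P(s)-\sum_{\ell=1}^{L}E^{(\ell)}(s)\Big\|
\le\frac1{2\pi}\oint_{\partial\Omega}\frac{|dw|}{|w-s|\,d(w)}\,\frac{q(w)^{L+1}}{1-q(w)}\;}
\tag{17}
$$

Eqs. (15) and (17) are our main result. The bound requires only (A1) and (A2), and it holds on every sheet and for every pole configuration. The case $L=0$ bounds the error of the Breit–Wigner sum itself. Neither the $\hat Z$-factors nor the distances among poles and thresholds appear on the right-hand side, and there is no prefactor that grows with $n$ or $T$.

The corrections $E^{(\ell)}$ require no knowledge of the poles. Since $\tilde\Sigma_{S\emptyset}=\Sigma_S$, the first one is
$$
E^{(1)}_{ij}(s)=-\sum_S\beta_S(s)\,(\Sigma_S)_{ij}[s,m_i^2,m_j^2],
\tag{18}
$$
where $f[x,y,z]$ is the second divided difference, with $f[x,x,x]=f''(x)/2$. As in the pole scheme [21], the propagator is split into pole terms and a part that is expanded in the coupling. Eq. (17) shows that this expansion converges even when a resonance lies at a threshold.

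**Resonance region.** Let $\Omega$ be the disc $|s-s_0|<R$. Suppose that $|m_i^2-s_0|\le\mu$, and that $\sigma\le\bar\sigma<R-\mu$ on the boundary. With $r=|s-s_0|$, Eq. (17) gives
$$
\|E(s)\|\le\frac{R}{R-r}\,\frac{\bar\sigma}{(R-\mu)(R-\mu-\bar\sigma)} .
\tag{19}
$$
For any vector $\psi$ of production couplings we have $\|\psi\|\le\|K\|\,\|G\psi\|$. The relative error is therefore bounded by
$$
\frac{\|P\psi-G\psi\|}{\|G\psi\|}\le\|E\|\,\|K\| .
\tag{20}
$$
The maximum principle gives $\sigma\le\bar\sigma$ inside the disc, so that $\|K\|\le r+\mu+\bar\sigma$. In the region of overlapping resonances, $r,\mu\le\bar\sigma$, we obtain
$$
\|E\|\,\|K\|\le\frac{3\lambda^2}{(1-\lambda)^2(1-2\lambda)},\qquad \lambda:=\frac{\bar\sigma}{R}<\frac12 .
\tag{21}
$$
If $R$ is of the order of the squared mass, $\lambda$ is of the order of a one-loop correction. The relative error is then of second order in this parameter, and each $E^{(\ell)}$ gains one further order.

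**Optimality.** For any $n$ and $T$, consider $m_i^2=s_0$ and the two self-energies $\hat\Sigma^\pm=\pm\bar\sigma x^2/R^2$, where $x=s-s_0$. Both fulfil the conditions of Eq. (19), and
$$
G^\pm=\frac1x\mp\frac{\bar\sigma}{R^2\pm\bar\sigma x},\qquad
G^--G^+=\frac{2\bar\sigma R^2}{R^4-\bar\sigma^2x^2}.
\tag{22}
$$
The two propagators have the same lowest-order masses, the same poles in the disc and the same principal parts. Any approximation determined by these data is thus wrong by at least $\bar\sigma/R^2$ for one of them, at every real $x$ in the disc. The bound (19) exceeds this value only by a factor $1+\mathcal O\big((r+\mu+\bar\sigma)/R\big)$. At leading order, no formula built from pole data has a smaller worst-case error than $P$.

**Comparison with the estimate from effective self-energies.** In Ref. [3] the uncertainty of Eq. (1) was estimated from the second derivative of $\hat\Sigma^{\rm eff}_{ii}=1/G_{ii}-s+m_i^2$, which becomes large for strong mixing. For $T=0$ and $\hat Z_{ai}\neq0$, the constant term in the Laurent expansion of Eq. (2) at $\mathcal M_a^2$ gives
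$$
-\tfrac12\hat Z_{ai}^4\,\hat\Sigma^{{\rm eff}\,\prime\prime}_{ii}(\mathcal M_a^2)
=\sum_{a'\ne a}\frac{\hat Z_{a'i}^2}{\mathcal M_a^2-\mathcal M_{a'}^2}+E_{ii}(\mathcal M_a^2).
\tag{23}
$$
The part that grows for nearby poles is the tail of the other resonances, which Eq. (1) already includes. The actual error is $E$, and it obeys Eq. (17) however strong the mixing is.

### 4.3 Coalescing poles and poles at a threshold

Individual terms of Eq. (15) can diverge when a non-regular configuration is approached. For example, let $m_{1,2}^2=s_0\pm\delta$ and $\hat\Sigma_{ij}=i\gamma$ for all $i,j$. The poles lie at $s_0-i\gamma\pm\sqrt{\delta^2-\gamma^2}$, and the residues grow like $(\delta^2-\gamma^2)^{-1/2}$. We therefore give a form of $P$ whose ingredients remain bounded.

We define the moments
$$
\tilde N_k=\frac1{2\pi i}\oint_{\partial\Omega}w^k\tilde K^{-1}(w)\,dw,\qquad k=0,1,
$$
and assume in addition that
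$$
\nu:=\frac1{2\pi}\oint_{\partial\Omega}\frac{|dw|}{d}\,\frac q{1-q}<1 .
\tag{24}
$$
In the setting of Eq. (21), $\nu=\mathcal O(\lambda)$. Eq. (12) implies $\|\tilde N_0-\mathbf 1\|_*\le\nu$, so that $\tilde N_0$ is invertible.

We use Keldysh's theorem in the following form [19, 22]. If the determinant of a holomorphic matrix has $N$ zeros in $\Omega$, counted with multiplicity, then the sum of the principal parts of its inverse is $Q_1(s-J)^{-1}Q_2$. Here $J$ is an $N\times N$ Jordan matrix with these zeros as eigenvalues, and $Q_1,Q_2$ are constant.

By Section 3.2, the number of zeros of $\det\tilde K$ equals the dimension of $\tilde K$. Hence $Q_1$ and $Q_2$ are square. They are invertible because $\tilde N_0=Q_1Q_2$. With $\tilde N_1=Q_1JQ_2$ we find $\tilde X:=\tilde N_1\tilde N_0^{-1}=Q_1JQ_1^{-1}$, and therefore
$$
P(s)=b(s)\,(s-\tilde X)^{-1}\tilde N_0\,e .
\tag{25}
$$

It remains to bound $\tilde X$. Let $\tilde m^2$ be block-diagonal with entries $m^2$. The matrix $(\tilde X-\tilde m^2)\tilde N_0$ is the contour integral, divided by $2\pi i$, of $(w-\tilde m^2)\tilde K^{-1}=\mathbf 1-\tilde\Sigma\tilde K^{-1}$. The unit matrix does not contribute, so that
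$$
\|\tilde X-\tilde m^2\|_*\le\frac1{1-\nu}\,\frac1{2\pi}\oint_{\partial\Omega}\frac{q}{1-q}\,|dw| .
\tag{26}
$$

Eq. (25) holds for every pole configuration, including poles of higher order and poles at a threshold. It describes the resonances by a constant mass matrix $\tilde X$ and a constant normalisation matrix $\tilde N_0$. Both stay close to their lowest-order values. They can be computed from the convergent series (12) without locating any pole.

### 4.4 Amplitudes and interference terms

Let $\hat\Gamma^X_i$ and $\hat\Gamma^Y_j$ be the production and decay vertices, and put $\hat\Gamma^{X,Y}_{h_a}=\sum_i\hat Z_{ai}\hat\Gamma^{X,Y}_i$. In the regular case, Eq. (2) gives
$$
\sum_{i,j}\hat\Gamma_i^X\Delta_{ij}\hat\Gamma_j^Y
=\sum_{a=1}^N\hat\Gamma^X_{h_a}F_a\,\Delta_a^{\rm BW}\,\hat\Gamma^Y_{h_a}+\delta\mathcal A,
\qquad |\delta\mathcal A|\le\|\hat\Gamma^X\|\,\|\hat\Gamma^Y\|\,\|E\| .
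\tag{27}
$$
Production and decay still factorise pole by pole. The interference terms can thus be isolated as in Ref. [3], by subtracting the incoherent from the coherent sum.

## 5 Analytical comparison with the full propagators

### 5.1 Self-energies of Flatté type

We consider the matrix generalisation of the Flatté parametrisation [9],
$$
\hat\Sigma=A+i\sum_{c=1}^Tk_c\,C_c,\qquad k_c=\sqrt{s-s_c},
\tag{28}
$$
with constant symmetric matrices $A$ and $C_c$. On the disc $|s|<R$ we set $\beta_c=k_c/\sqrt{R+|s_c|}$. Then $\bar\sigma=\mathcal O(\sqrt R)$, and (A2) holds for large $R$. The $N$ poles and the function $P$ no longer depend on $R$, while Eq. (19) gives $\|E(s)\|=\mathcal O(R^{-3/2})$. Hence $E=0$: **the representation is exact for any number of states and channels.**

The additional poles cannot be neglected at weak coupling. Multiply $s-s_0$, $s_c-s_0$, $m^2-s_0$ and $A$ by $t^2$, and the $C_c$ by $t$. Then $G$ and every term in Eq. (15) scale as $t^{-2}$. The relative error caused by omitting a term therefore stays the same as $t\to0$.

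**One channel.** For $n=T=1$, let $K=k^2-\delta+igk$ with $\delta=m^2-s_1$ and $g>0$. The poles and their residues are
$$
k_\pm=\pm u-\frac{ig}2,\qquad \hat Z_\pm^2=\pm\frac{k_\pm}{u},\qquad u=\sqrt{\delta-g^2/4}.
$$
Eq. (15) gives
$$
P=\frac1{2u}\left[\frac1{k-k_+}-\frac1{k-k_-}\right]=\frac1K,
$$
as it should. Eq. (1) keeps only $\hat Z_+^2/(k^2-k_+^2)$. At the threshold $k=0$, its ratio to the full propagator is
$$
1+\frac{ig}{\sqrt{4\delta-g^2}} .
\tag{29}
$$
The error is $100\%$ for $\delta=g^2/2$ and diverges for $\delta\to g^2/4$, however small $g$ is.

For $\delta=0$, adding further ordinary Breit–Wigner terms does not help. A finite sum of them is rational in $s$ and behaves like an even power of $k$ as $k\to0$, whereas $G\sim1/(igk)$. The ratio tends to zero or infinity, so that the maximal relative error is at least $100\%$.

**Two channels.** As a check of the product structure of $F_a$, take $K=k^2-\delta+i(g_1k_1+g_2k_2)$ with $s_1=s_2$, so that $k_1=k_2=k$ on the physical sheet. The four poles are those of the previous example for $g=g_1\pm g_2$, with $k_{2,a}=\pm k_{1,a}$. The first pair contributes $1/K+\sum_a\hat Z_a^2/(4k_{1,a}^2)$ to Eq. (15), and the second pair contributes $-\sum_a\hat Z_a^2/(4k_{1,a}^2)$. For either pair this sum equals $1/(2\delta)$, independently of $g$. The total is again $1/K$.

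### 5.2 Mixed Higgs bosons at the $t\bar t$ threshold

We turn to the interaction studied for two scalars in Ref. [7],
$$
\mathcal L=-\frac{m_t}{v}\sum_{i=1}^n\bar t\,(\xi_i+i\gamma_5\zeta_i)\,t\,h_i ,
$$
and use the one-loop self-energy with stable top quarks. We choose the mass and field counterterms such that $B_0$ is subtracted at the threshold and $\hat\Sigma$ vanishes there. In units of $4m_t^2=1$, with $\beta^2=1-1/s$,
$$
\hat\Sigma=\kappa\,s\,Y\,\big[i\pi\beta-2\beta\,{\rm artanh}\,\beta\big],\qquad
Y=\beta^2\xi\xi^T+\zeta\zeta^T,\qquad \kappa=\frac{3m_t^2}{8\pi^2v^2}.
\tag{30}
$$
For $m_t=172.5$ GeV and $v=246$ GeV we have $\kappa<0.0187$.

We allow any $n$ and any real couplings with $\|\xi\xi^T+\zeta\zeta^T\|\le1$. This includes a $\mathcal{CP}$-even and a $\mathcal{CP}$-odd state with couplings of Standard Model strength, mixed by an arbitrary angle. Writing $Y=(\xi,\zeta)\,{\rm diag}(\beta^2,1)\,(\xi,\zeta)^T$ shows that $\|Y\|\le1$ for $|\beta|\le1$.

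Let $\Omega$ be the disc in the $s$-plane defined by $|\beta|<0.9$. The function $\beta\,{\rm artanh}\,\beta$ is a power series in $\beta^2$ with positive coefficients. Hence (A1) holds with $T=1$ and the normalised root $\beta/0.9$, and on $\partial\Omega$
$$
\sigma(w)\le0.9\,(\pi+\ln19)\,\kappa\,|w|<0.1025\,|w| .
$$
For real $x>0$ and $w\in\partial\Omega$,
$$
|w-x|=|w|\,x\,|\beta^2(w)-\beta^2(x)|\ge|w|\,\big(0.81\,x-|x-1|\big).
$$
The last bracket exceeds $3/4$ for $0.971\le x\le1.311$, which covers energies from 340 to 395 GeV.

If $\sqrt s$ and all $m_i$ lie in this range, then $d$ and $|w-s|$ are at least $3|w|/4$, and $q<0.137$. Furthermore, $\oint|dw|/|w|^2=\oint|d\beta^2|=2\pi\cdot0.81$. Eq. (17) gives
$$
\Big\|G-P-\sum_{\ell=1}^LE^{(\ell)}\Big\|\le\frac{0.81}{(3/4)^2}\,\frac{0.137^{L+1}}{0.863}<0.23\times0.137^L .
\tag{31}
$$
Since $|w|\le1/0.19$, the same estimates give $\nu<0.91$. Eq. (25) is thus available throughout this parameter region.

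The matrix $sY$ is linear in $s$, so that the term proportional to $\beta$ drops out of Eq. (18). The first correction is therefore real and smooth across the threshold. For $s=m_i^2=1$ it equals $2\kappa(\xi\xi^T+\zeta\zeta^T/3)$.

Finally, let $\sqrt s$ and all $m_i$ lie between 340 and 350 GeV. Then $|s-m_i^2|<0.058$, and both $|\beta|$ and $s|\beta|$ are below $0.174$. It follows that $\|\hat\Sigma\|<0.012$ and $\|K\|<0.07$. By Eqs. (20) and (31), **the relative error of $P$ is below $1.7\%$, and that of $P+E^{(1)}$ is below $0.23\%$**, for every mixing pattern.

The same window contains a pseudoscalar with $m=2m_t$, for which $K$ vanishes linearly in $\beta$. By the argument of Section 5.1, the maximal relative error of Eq. (1), or of any finite sum of ordinary Breit–Wigner propagators, is at least $100\%$ in that case.

## 6 Conclusions

We have extended the Breit–Wigner approximation for mixed unstable states to an arbitrary number of two-particle thresholds. The propagator matrix has $2^Tn$ poles on the sheets above the resonance region. Each contributes a Breit–Wigner propagator with the usual $\hat Z$-factors, multiplied by the threshold factor $F_a$. Where poles coalesce or reach a threshold, the sum is replaced by the resolvent of a constant mass matrix.

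The remainder obeys an explicit bound that is not enhanced by strong mixing or by nearby thresholds. The bound is optimal at leading order for approximations built from pole data, and the remainder can be added order by order as a convergent series. For self-energies of Flatté type the representation is exact. In the absence of thresholds our results provide a proven uncertainty for the approximation of Fuchs and Weiglein.

These statements concern the Dyson-resummed propagator for a given self-energy. They do not address its gauge dependence or the effect of missing higher orders. Logarithmic and Coulomb singularities inside $\Omega$, such as those from three-particle thresholds or from gluon exchange in the $t\bar t$ system, are not covered by (A1). Since the number of terms doubles with each threshold, the method is most economical when $\Omega$ contains only the thresholds close to the resonances.
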